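\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[KAM for weakly interacting particles by one contraction]
{The Kolmogorov theorem for weakly interacting particles: Full-dimensional tori from one contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
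We give a short proof of the theorem of Dolgopyat, Fayad and Paradela on full-dimensional KAM tori for infinitely many particles with long range interactions, including its measure estimate. The KAM iteration is replaced by a differential equation for the Hamiltonian, which is solved by one application of the contraction principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Kolmogorov--Arnold--Moser (KAM) theory was extended to infinite lattices by Fr\"ohlich, Spencer and Wayne \cite{FSW} and by P\"oschel \cite{P90}. In those works the perturbing vector field decays rapidly along the lattice. There is no such decay when particles interact in proportion to the product of their masses, because a light particle is then accelerated as much as a heavy one.

Dolgopyat, Fayad and Paradela \cite{DFP} proved, by a Newton scheme, that full-dimensional tori nevertheless exist in this situation. The purpose of the present paper is to give a simpler proof of their theorem. The only outside tools are the contraction principle, Cauchy estimates, Fubini's theorem and the existence theorem for ordinary differential equations in a Banach space.

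\subsection{Main result: informal statement}

\subsection*{Long range perturbations}
Throughout, $\mathbb N=\{1,2,\dots\}$ and the masses form a non-increasing sequence with
\begin{equation}\label{eq:masses}
0<m_j\le m_*e^{-\kappa j}\qquad\text{for some }m_*,\kappa>0 .
\end{equation}
Fix $a<b$ and $\rho,\sigma>0$. For $\omega\in[a,b]^{\mathbb N}$ consider, in canonical angle-action variables,
\begin{equation}\label{eq:pair}
H_\omega(\varphi,I)=\sum_j\omega_jI_j+\varepsilon\sum_{i<j}m_im_jP_{ij}(\varphi_i,\varphi_j,I_i,I_j).
\end{equation}
Each $P_{ij}$ is real-analytic and bounded by $1$ on the set where $|\operatorname{Im}\varphi_n|\le\sigma$ and $|I_n|\le\rho m_n$ for $n=i,j$.

\begin{thmx}[Full-dimensional KAM tori, \cite{DFP}]\label{thm:informal}
If $\varepsilon$ is small enough, then for uncountably many $\omega\in[a,b]^{\mathbb N}$ the Hamiltonian \eqref{eq:pair} has a real-analytic invariant torus of full dimension. The motion on it is conjugate to a translation on $\mathbb T^{\mathbb N}$ whose frequency $\xi$ satisfies $|\xi-\omega|_\infty=O(\varepsilon^{1/2})$.
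\end{thmx}

The precise result, \cite[Theorems 3.1 and 3.2]{DFP}, allows many-body interactions, dependence on the parameter, and terms quadratic in the actions which are not small. We prove it in that generality in Theorems \ref{thm:main} and \ref{thm:measure} below. The applications to mechanical systems which \cite{DFP} draws from it are not revisited.

\subsection*{The method}
We deform the Hamiltonian by a continuous family of symplectic maps,
\[
\partial_tH^t=\{H^t,G(t)\},\qquad 0\le t<\infty .
\]
The generator $G(t)$ depends linearly on $H^t$. It damps the unwanted Fourier modes below a cutoff of order $t^{4/3}$. The modes above the cutoff decay just as fast when measured in a slowly weakening analytic norm. Thus all unwanted terms decay exponentially in $t$, while the small divisors met at time $t$ cost only $\exp(O(t^{8/9}))$. Once this decay is built into a norm on curves $t\mapsto H^t$, the nonlinearity becomes a bounded bilinear map of small norm on a single Banach space.

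\subsection{Organization of the article}
\begin{itemize}
\item \textbf{Statements.} Sections \ref{sec:notation} and \ref{sec:results} contain the setting and the precise theorems.
\item \textbf{Comparison.} Section \ref{sec:comparison} explains what is simplified and where the ideas come from.
\item \textbf{Construction of the tori.} Section \ref{sec:functional} proves the bilinear estimate. Section \ref{sec:KAM} solves the equation and integrates the generator.
\item \textbf{Frequencies.} Section \ref{sec:measure} proves the measure estimate and deduces Theorem \ref{thm:informal}.
\end{itemize}

\section{Notation, phase space and parameters}\label{sec:notation}

\subsection{Notation}
\begin{itemize}
\item For a finite non-empty $A\subset\mathbb N$, put $\overline A=\max A$, $\underline A=A\setminus\{\overline A\}$ and $m_A=\prod_{j\in A}m_j$. Also $m_\emptyset=1$.
\item An \emph{index} is a pair $k=(l,\alpha)\ne(0,0)$ of finitely supported integer sequences with $\alpha_j\ge0$. We set
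\[
e_k=J^\alpha e^{\ii\langle l,\varphi\rangle},\qquad A_k=\supp l\cup\supp\alpha,\qquad |k_j|=|l_j|+\alpha_j,\qquad |k|=|l|+|\alpha|,
\]
where $|l|,|\alpha|$ are $\ell_1$ norms. The symbol $\sum_{k\ni j}$ denotes the sum over all $k$ with $j\in A_k$, and $\one_j$ is the $j$-th unit vector.
\item We use the two pairings $\langle\xi,l\rangle=\sum_j\xi_jl_j$ and $\xi\cdot J=\sum_jm_j\xi_jJ_j$.
\item We fix $\beta\in(0,1)$. A constant is \emph{structural} if it depends only on $\kappa,m_*,\beta,\sigma$ and an upper bound for $\rho$. We write $f\lesssim g$ if $f\le Cg$ with $C$ structural.
\end{itemize}

\subsection{Phase space}
Let $\ell_\infty$ be the space of bounded complex sequences, and let
\[
\mathcal Q_{\rho,\sigma}=\{(\varphi,J)\in\ell_\infty\times\ell_\infty:\ |\operatorname{Im}\varphi|_\infty<\sigma,\ |J|_\infty<\rho\},
\]
with each angle taken modulo $2\pi$. The symplectic form $\lambda=\sum_jm_j\,\mathrm dJ_j\wedge\mathrm d\varphi_j$ is a bounded bilinear form by \eqref{eq:masses}. Vector fields and brackets are given by
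\[
(X_g)_j=m_j^{-1}(\partial_{J_j}g,-\partial_{\varphi_j}g),\qquad
\{h,g\}=\sum_q m_q^{-1}(\partial_{\varphi_q}h\,\partial_{J_q}g-\partial_{J_q}h\,\partial_{\varphi_q}g).
\]
Hamiltonians are considered modulo additive constants. They are series $h=\sum_kh_ke_k$, and $h$ is \emph{real} if $h_{(-l,\alpha)}=\overline{h_{(l,\alpha)}}$. The norm of \cite{DFP} is
\begin{equation}\label{eq:DFPnorm}
\norm h_{\beta,\rho,\sigma}=\sup_{n}\frac1{m_n}\sum_{k:\ \overline{A_k}=n}(m_{\underline{A_k}})^{-\beta}\,|h_k|\,\rho^{|\alpha|}e^{\sigma|l|}.
\end{equation}

\subsection{External parameters}
Let $O\subset\ell_\infty$ be the open complex $\rho$-neighbourhood of $[a,b]^{\mathbb N}$. By a \emph{real-analytic family} $h(\omega)$, $\omega\in O$, we mean one whose coefficients are holomorphic in $\omega$ and which is real for real $\omega$. Its norm is $\norm h_{\beta,\rho,\sigma,O}=\sup_{\omega\in O}\norm{h(\omega)}_{\beta,\rho,\sigma}$.

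\section{Main results for abstract normal forms}\label{sec:results}

Consider
\begin{equation}\label{eq:H}
H_\omega=\omega\cdot J+P(\omega),\qquad P=P_h+\varepsilon\widetilde P,\qquad
\norm{P_h}_{\beta,\rho,\sigma,O}\le1,\quad\norm{\widetilde P}_{\beta,\rho,\sigma,O}\le1,
\end{equation}
where $P_h,\widetilde P$ are real-analytic families and $P_h$ contains only monomials with $|\alpha|\ge2$.

For a finitely supported integer sequence $l\ne0$, define
\[
[l]=|l|+\sum_{i\in\underline{\supp l}}i .
\]
The position of the last non-zero entry of $l$ does not contribute. Let $\mathcal D_\gamma$ be the set of real $\xi\in\ell_\infty$ such that
\begin{equation}\label{eq:dioph}
|\langle\xi,l\rangle|\ge\gamma\exp(-[l]^{2/3})\qquad\text{for all }l\ne0 .
\end{equation}

\begin{thm}[Full-dimensional KAM tori]\label{thm:main}
There is a structural constant $C_*\ge2\max\{1,\rho\}$ with the following property. Let $0<\gamma\le1$ and $0<\varepsilon\le(\rho\gamma/C_*)^4$, and put
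\[
\mathcal O_F=\{\xi\in\mathcal D_\gamma:\ \dist(\xi,\ell_\infty\setminus O)\ge\varepsilon^{1/4}\}.
\]
Then there is a real-valued map $\phi:\mathcal O_F\to O$ with $|\phi-\mathrm{id}|_\infty\le\varepsilon^{1/2}$ and $\Lip(\phi-\mathrm{id})\le\frac12$, and for each $\xi\in\mathcal O_F$ there is a real-analytic symplectic embedding $\Phi:\mathcal Q_{\rho/2,\sigma/2}\to\mathcal Q_{\rho,\sigma}$ with $|\Phi-\mathrm{id}|_\infty\le\varepsilon^{1/2}$, such that
\[
H_{\phi(\xi)}\circ\Phi=\xi\cdot J+R,\qquad R|_{J=0}=0,\qquad\partial_JR|_{J=0}=0 .
\]
\end{thm}

In particular, the curves $t\mapsto\Phi(\varphi+t\xi,0)$ are orbits of $H_{\phi(\xi)}$, and $\Phi(\{J=0\})$ is an invariant torus.

\subsection{Measure estimates}
Given a real $\tilde\xi\in\ell_\infty$, $p\ge\frac12$ and $0<\eta\le1$, let
\begin{equation}\label{eq:cube}
\Lambda=\prod_{n\in\mathbb N}[\tilde\xi_n-\eta n^{-p},\ \tilde\xi_n+\eta n^{-p}],
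\end{equation}
and let $\mu$ be the product of the normalized Lebesgue measures on the factors.

\begin{thm}\label{thm:measure}
In Theorem \ref{thm:main} take $\gamma=C_*\varepsilon^{1/4}/\rho$, with $\varepsilon$ so small that $\gamma\le1$.
\begin{enumerate}
\item There is a structural $c>0$ such that, if $\varepsilon\le c\rho^4\min\{1,b-a\}^4$, then $\mathcal O_F$ contains uncountably many $\xi$ with $\phi(\xi)\in[a,b]^{\mathbb N}$.
\item Let $\tilde\xi\in[a,b]^{\mathbb N}$, and let the set $\{\tilde\xi_n\}\subset\mathbb R$ have upper box dimension at most $d<1$. Assume $\Lambda\subset\overline O$ and $\liminf|\tilde\xi_n|>0$. Then
\[
\mu(\mathcal O_F\cap\Lambda)\ge1-C\eta^{-1}\varepsilon^{(1-d)/16},
\]
with $C$ independent of $\varepsilon$ and $\eta$.
\end{enumerate}
\end{thm}

The case $\eta=1$, $p=1/(2d)$ gives \cite[Theorem 3.2]{DFP}, where the exponent is $(1-d)/24$. The cubes of \cite[Section 8]{DFP} have $p=1/d$.

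\begin{rem}
The two assumptions in (2) are not written in the statement of \cite[Theorem 3.2]{DFP}, although its proof takes the frequencies to be away from zero. Both are necessary. If $\Lambda\not\subset\overline O$, then $\mu(O\cap\Lambda)<1$ whatever $\varepsilon$ is. If $\liminf|\tilde\xi_n|=0$, take $P_h=0$ and $\widetilde P=e^{-\sigma}\sum m_n\cos\varphi_n$. A conjugacy close to the identity forces $\phi(\xi)=\xi$. On an orbit which starts near $\varphi_n=\pi/2$, the action $J_n$ then grows at a rate of order $\varepsilon$ for a time of order $1/|\xi_n|$. Since $\inf|\xi_n|=0$, this contradicts $|J|_\infty<\rho$ for every $\xi\in\Lambda$.
\end{rem}

\begin{rem}
A footnote in \cite{DFP} gives the smallness condition $\varepsilon\lesssim\min\{\rho^6\sigma^6,|b-a|^{24}\}$. For fixed $\sigma$ the condition in (1) is weaker, up to the constant. Our $c$ is not polynomial in $\sigma$, but the constant implicit in that footnote depends on $\sigma$ too. Indeed, Dirichlet's principle applied to $(\xi_1,\xi_2)$ shows that the non-resonant set used in \cite[Section 7]{DFP} is empty when $\varepsilon$ is a fixed multiple of $\sigma^6$ and $\sigma$ is small.
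\end{rem}

\section{Main novelties and earlier work}\label{sec:comparison}

The proof in \cite{DFP} adapts the iteration of \cite{P90} to the norm \eqref{eq:DFPnorm}. The closest later work is that of Cong, Ding, Zhang and Zhao \cite{CDZZ}, who treat more slowly decaying actions, again by a Newton iteration. Their norm has a sum over the largest site where \eqref{eq:DFPnorm} has a supremum, so their theorem is a different statement. The present proof is simpler in three respects.

\begin{itemize}
\item \emph{The iteration.} There is no inductive lemma. We need no Lie series, no estimates of truncation errors, no shrinking neighbourhoods of the frequency set, no successive inversions of frequency maps and no infinite composition. The Lipschitz dependence on $\xi$ is that of a fixed point on a parameter.

\item \emph{The Poisson bracket.} We count each monomial at every site of its support, and not only at the largest one. The largest sites of two factors then never have to be compared. The norm \eqref{eq:DFPnorm} is used only once, on the initial Hamiltonian (Lemma \ref{lem:initial}).

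\item \emph{Diophantine inequalities.} Condition \eqref{eq:dioph} does not refer to the steps of a scheme. Its measure is estimated by one use of Fubini's theorem, which handles all positions of the largest site together.
\end{itemize}

Most ingredients have a history. The two key observations on the long range problem are due to \cite{DFP}: the divisors must be bounded uniformly in the largest site, and box dimension less than one makes this possible. Our count of integer vectors is essentially theirs. A single Diophantine inequality which omits the largest site appears in \cite{CDZZ}. Norms of the form $\sup_j\sum_{A\ni j}$ are customary for interactions in statistical mechanics.

Normalizing by an equation $\partial_tH=\{H,G\}$, with $G$ linear in $H$, is Treschev's method of continuous averaging. See \cite{T23,T24,Ch} for its use near equilibria, including convergence results under the Bruno condition. Removing only a fraction of each low mode, and letting the loss of analyticity do the rest, is the idea of R\"ussmann's slowly convergent scheme \cite{R10}. Our multiplier \eqref{eq:chi} is an infinitesimal version of the one in P\"oschel's account \cite{P11} of that scheme. Giving different sizes to the terms of degree $0$, $1$ and at least $2$ in the actions follows \cite{B05,CDZZ}.

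The frequency correction is Moser's modifying term \cite{M67}. We determine it by the Lyapunov--Perron method, in keeping with the description of KAM Hamiltonians as a stable manifold in renormalization theory \cite{K99}. Fourier norms with the supremum in time inside the sum over modes were used by Duchon and Robert \cite{DR} for vortex sheets. Finally, Alazard and Shao \cite{AS} proved finite-dimensional KAM theorems by standard fixed point theorems, through the different route of paradifferential calculus.

What this paper adds is the choice of weights \eqref{eq:W} under which the averaging equation, on the whole half-line and together with its frequency correction, becomes a contraction.

\section{Functional setting}\label{sec:functional}

In Sections \ref{sec:functional} and \ref{sec:KAM} the small parameter is
\[
\theta=\frac{\varepsilon^{1/4}}{\rho\gamma}\le\frac1{C_*}.
\]
Note that $\varepsilon^{1/4}\le\frac12\min\{\rho,\gamma\}\le\frac12$ and $\varepsilon^{1/4}\lesssim\theta$.

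\subsection{A space of curves}
Put $s_0=\frac14\min\{1,\sigma,\kappa\beta\}$ and, for $t\ge0$,
\[
\varepsilon_t=\varepsilon e^{-t},\qquad s(t)=s_0(1+t)^{-1/3},\qquad K(t)=6s_0^{-1}(1+t)^{4/3}.
\]
Since $\frac43\cdot\frac23<1$, these functions satisfy
\begin{equation}\label{eq:K}
\dot s=-2/K,\qquad K\ge4,\qquad Ks\ge1,\qquad K^4\exp(2K^{2/3})\lesssim e^{t/4}.
\end{equation}
We work on $D=\mathcal Q_{\bar\rho,\bar\sigma}$, where $\bar\rho=\frac34\rho$ and $\bar\sigma=\frac34\sigma$. On this domain $|e_k|\le w_k:=\bar\rho^{|\alpha|}e^{\bar\sigma|l|}$. For $j\in A_k$ define
\begin{equation}\label{eq:W}
[k]_j=|k|+\sum_{i\in A_k\setminus\{j\}}i,\qquad
\nu_k=\begin{cases}1,&|\alpha|=0,\\ 3/4,&|\alpha|=1,\\ 0,&|\alpha|\ge2,\end{cases}\qquad
W_{j,k}(t)=\frac{w_k\,e^{s(t)[k]_j}}{m_j\,\varepsilon_t^{\nu_k}} .
\end{equation}
If $l\ne0$, then $[l]\le[k]_j$ for every $j\in A_k$, because $[l]$ omits the largest site of $l$.

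A \emph{curve} is a family of real series $u(t)=\sum_ku_k(t)e_k$, $t\ge0$, with continuous coefficients. For a series $h$ and curves $u,F$, set
\begin{gather*}
\norm h_0=\sup_j\sum_{k\ni j}W_{j,k}(0)|h_k|,\\
\norm u=\sup_j\sum_{k\ni j}\sup_{t\ge0}W_{j,k}|u_k|,\qquad
\norm F'=\sup_j\sum_{k\ni j}\sup_{t\ge0}\frac{K}{[k]_j}W_{j,k}|F_k| .
\end{gather*}
These norms will measure initial data, solutions and forcing terms respectively. The curves with $\norm u<\infty$ form a real Banach space $\mathcal X$, and $\norm{u(0)}_0\le\norm u$.

\begin{lem}\label{lem:initial}
There is a structural $C_0\ge1$ such that $\norm{P(\omega)}_0\le C_0$ on $O$. If $\omega,\omega'$ are at distance at least $\frac12\varepsilon^{1/4}$ from $\ell_\infty\setminus O$, then
\[
\norm{P(\omega)-P(\omega')}_0\le4C_0\,\varepsilon^{-1/4}|\omega-\omega'|_\infty .
\]
\end{lem}

\begin{proof}
The choice of $s_0$ gives $w_ke^{s_0|k|}\le\rho^{|\alpha|}e^{\sigma|l|}$, and it makes the numbers $c_i=m_i^\beta e^{s_0i}$ decay exponentially. Let $j\in A$ and $n=\overline A$. Since $m_j\ge m_n$ and $\beta<1$,
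\[
\frac1{m_j}\prod_{i\in A\setminus\{j\}}e^{s_0i}
=m_j^{\beta-1}m_A^{-\beta}\prod_{i\in A\setminus\{j\}}c_i
\le\frac{(m_{\underline A})^{-\beta}}{m_n}\prod_{i\in A\setminus\{j\}}c_i .
\]
The last product is $\lesssim1$ if $n=j$, and $\lesssim c_n$ if $n>j$. Summing over $n$, we obtain for every series $h$
\[
\frac1{m_j}\sum_{k\ni j}w_ke^{s_0[k]_j}|h_k|\lesssim\Big(1+\sum_nc_n\Big)\norm h_{\beta,\rho,\sigma}\lesssim\norm h_{\beta,\rho,\sigma}.
\]
The first claim follows, because $\nu_k=0$ on the monomials of $P_h$ and $\varepsilon^{1-\nu_k}\le1$ for all $k$.

For the second claim, consider a finite sum $f(\omega)=\sum_{k\ni j}\zeta_kW_{j,k}(0)P_k(\omega)$ with $|\zeta_k|=1$. It is holomorphic and bounded by $C_0$ on $O$. The bound $|f(\omega)-f(\omega')|\le4C_0\varepsilon^{-1/4}|\omega-\omega'|_\infty$ is the Schwarz lemma if $|\omega-\omega'|_\infty<\frac12\varepsilon^{1/4}$, and is trivial otherwise. Take the supremum over all such $f$.
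\end{proof}

\subsection{The Poisson bracket with the generator}
There are three kinds of indices: the \emph{frequency indices} $(0,\one_j)$; the \emph{oscillating indices}, for which $l\ne0$ and $|\alpha|\le1$; and those with $|\alpha|\ge2$. For $\xi\in\mathcal D_\gamma$ and a curve $v$, define
\begin{equation}\label{eq:chi}
\chi_k(t)=\begin{cases}\big(1-[l]/K(t)\big)_+,&k\text{ oscillating},\\0,&\text{otherwise},\end{cases}
\qquad
G_\xi v=\sum_{k\text{ oscillating}}\frac{\chi_kv_k}{\ii\langle\xi,l\rangle}\,e_k .
\end{equation}
Then $G_\xi v$ is again a curve, and
\begin{equation}\label{eq:homological}
\{\xi\cdot J,G_\xi v\}=-\sum_k\chi_kv_ke_k .
\end{equation}
By \eqref{eq:dioph},
\begin{equation}\label{eq:active}
\chi_k(t)\ne0\quad\Longrightarrow\quad|l|\le K,\qquad|k|\le2K,\qquad|\langle\xi,l\rangle|^{-1}\le\gamma^{-1}\exp(K^{2/3}).
\end{equation}
Brackets of curves are computed term by term at each time, and the constant term is dropped.

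\begin{lem}\label{lem:bracket}
For $u,v\in\mathcal X$ and $\xi,\xi'\in\mathcal D_\gamma$, the bracket $\{u,G_\xi v\}$ is a curve, and
\[
\norm{\{u,G_\xi v\}}'\lesssim\theta\,\norm u\norm v,\qquad
\norm{\{u,G_\xi v-G_{\xi'}v\}}'\lesssim\frac\theta\gamma\,|\xi-\xi'|_\infty\norm u\norm v .
\]
\end{lem}

\begin{proof}
We have
\[
\{e_k,e_{k'}\}=\sum_{q\in A_k\cap A_{k'}}\frac{\ii(l_q\alpha'_q-\alpha_ql'_q)}{m_q}\,e_{k''},\qquad k''=(l+l',\alpha+\alpha'-\one_q).
\]
Fix $j$. Consider a non-zero term $(k,k',q)$ with $j\in A_{k''}$, at a time when $\chi_{k'}\ne0$. Then $j$ belongs to $A_k$ or to $A_{k'}$.

\emph{The weights.} Clearly $w_{k''}\le w_kw_{k'}/\bar\rho$. Next,
\[
\nu_{k''}\le\nu_k+\nu_{k'}-\tfrac14 .
\]
Indeed, if $|\alpha'|=1$ then $\nu_{k''}=\nu_k$. If $|\alpha'|=0$ then $\nu_{k'}=1$, and lowering the degree by one raises $\nu$ by at most $\frac34$. Suppose now that $j\in A_k$. Since $q\in A_k$,
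\[
A_{k''}\setminus\{j\}\subset(A_k\setminus\{j\})\cup(A_{k'}\setminus\{q\}),
\]
so $[k'']_j\le[k]_j+[k']_q$. Together these inequalities give
\begin{equation}\label{eq:submult}
m_q^{-1}W_{j,k''}\le\bar\rho^{-1}\varepsilon_t^{1/4}\,W_{j,k}W_{q,k'} .
\end{equation}
If $j\in A_{k'}$, the same argument gives \eqref{eq:submult} with $W_{q,k}W_{j,k'}$ on the right.

\emph{The derivatives.} By \eqref{eq:active}, $|k'|\le2K$ and $|k|\le|k''|+|l'|+1\le3K[k'']_j$. Hence
\begin{equation}\label{eq:deriv}
\frac K{[k'']_j}\,|l_q\alpha'_q-\alpha_ql'_q|\le6K^3\,\frac{|k_q|}{|k|}\,\frac{|k'_q|}{|k'|}.
\end{equation}

\emph{The sum.} Multiply \eqref{eq:submult}, \eqref{eq:deriv} and the bound \eqref{eq:active} on the divisor. By \eqref{eq:K}, the resulting factor $6K^3\exp(K^{2/3})\varepsilon_t^{1/4}/(\bar\rho\gamma)$ is $\lesssim\theta$, uniformly in $t$. Write $U_{j,k}=\sup_tW_{j,k}|u_k|$ and $V_{j,k}=\sup_tW_{j,k}|v_k|$. The $j$-th sum in $\norm{\{u,G_\xi v\}}'$ is then
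\[
\lesssim\theta\sum_{k\ni j}U_{j,k}\sum_q\frac{|k_q|}{|k|}\sum_{k'\ni q}V_{q,k'}
+\theta\sum_{k'\ni j}V_{j,k'}\sum_q\frac{|k'_q|}{|k'|}\sum_{k\ni q}U_{q,k}
\le2\theta\,\norm u\norm v,
\]
because $\sum_q|k_q|=|k|$. The supremum in $t$ was taken term by term. So each coefficient of the bracket is a locally uniformly convergent series, and is continuous.

The second estimate is proved in the same way, with the bound on the divisor replaced by
\[
|\langle\xi,l'\rangle^{-1}-\langle\xi',l'\rangle^{-1}|\le\gamma^{-2}K\exp(2K^{2/3})\,|\xi-\xi'|_\infty .\qedhere
\]
\end{proof}

\section{KAM for full-dimensional tori}\label{sec:KAM}

We now prove Theorem \ref{thm:main}. Let $\xi\in\mathcal O_F$. We look for $H^t=\xi\cdot J+u(t)$, with $u\in\mathcal X$, such that $\partial_tH^t=\{H^t,G_\xi u\}$. By \eqref{eq:homological}, this equation reads
\begin{equation}\label{eq:flow}
\dot u_k=-\chi_ku_k+\{u,G_\xi u\}_k .
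\end{equation}
The frequency coefficients are not damped, so we prescribe them at $t=\infty$. Their values at $t=0$ will determine $\phi(\xi)$.

\subsection{The linear equation}

\begin{lem}\label{lem:linear}
Let $h$ be a real series and $F$ a curve, with $\norm h_0+\norm F'<\infty$. The problem
\[
\dot u_k=-\chi_ku_k+F_k,\qquad
\begin{cases}u_k(\infty)=0&\text{for frequency indices},\\ u_k(0)=h_k&\text{for all other indices},\end{cases}
\]
has a unique solution $u=\mathcal L(h,F)$. It is linear in $(h,F)$, and $\norm u\le\norm h_0+\norm F'$.
\end{lem}

\begin{proof}
The equations are scalar and uncoupled. Fix $k$ and $j\in A_k$, and put $W=W_{j,k}$, $r=[k]_j/K$ and $f=\sup_tW|F_k|/r$. Since $\dot W/W=\nu_k-2r$, the function $y=Wu_k$ satisfies
\[
\dot y=(\nu_k-\chi_k-2r)\,y+WF_k,\qquad|WF_k|\le rf .
\]
If $k$ is oscillating, then $\chi_k\ge1-[l]/K\ge\nu_k-r$. If $|\alpha|\ge2$, then $\chi_k=\nu_k=0$. In both cases the coefficient of $y$ is at most $-r$, so
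\[
|y(t)|\le|y(0)|+f\int_0^tr(t')\,e^{-\int_{t'}^tr}\,\mathrm dt'\le W(0)|h_k|+f .
\]
If $k$ is a frequency index, then $\chi_k=0$ and $r=1/K\le\frac14$, so $\dot W/W=\frac34-2r\ge r$. Therefore the integral $u_k(t)=-\int_t^\infty F_k$ converges, and
\[
|y(t)|\le f\int_t^\infty r(t')\,e^{-\int_t^{t'}r}\,\mathrm dt'\le f .
\]
Sum over $k\ni j$ and take the supremum over $j$.
\end{proof}

\subsection{The contraction}
For a series $h$, let $\Omega(h)_j=m_j^{-1}h_{(0,\one_j)}$. The frequency indices contribute $\Omega(h)\cdot J$ to $h$. By \eqref{eq:W},
\begin{equation}\label{eq:Omega}
|\Omega(h)|_\infty\le\bar\rho^{-1}\varepsilon^{3/4}\norm h_0\le2\theta\varepsilon^{1/2}\norm h_0 .
\end{equation}

\begin{prop}\label{prop:fixed}
If $C_*$ is large enough, then for each $\xi\in\mathcal O_F$ there are a real $\phi(\xi)\in O$ and a solution $u$ of \eqref{eq:flow} such that
\[
\norm u\le2C_0,\qquad\xi\cdot J+u(0)=H_{\phi(\xi)} .
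\]
Moreover, $|\phi-\mathrm{id}|_\infty\le\varepsilon^{1/2}$ and $\Lip(\phi-\mathrm{id})\le\frac12$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the set of pairs $(u,z)$, with $u\in\mathcal X$ and $z\in\ell_\infty$ real, such that $\norm u\le2C_0$ and $|z|_\infty\le1$. It is complete for the maximum of the two norms. Write $\omega=\xi+\varepsilon^{1/2}z$; this point is at distance at least $\frac12\varepsilon^{1/4}$ from $\ell_\infty\setminus O$. Define
\[
T_\xi(u,z)=\Big(\mathcal L\big(P(\omega),\{u,G_\xi u\}\big),\ \ \varepsilon^{-1/2}\,\Omega\big(u(0)-P(\omega)\big)\Big).
\]
By Lemmas \ref{lem:initial}, \ref{lem:bracket} and \ref{lem:linear} and by \eqref{eq:Omega}, the two components have norms at most $C_0+O(\theta)$ and $O(\theta)$, with structural constants. The map $z\mapsto P(\omega)$ has Lipschitz constant at most $4C_0\varepsilon^{1/4}\lesssim\theta$. The same estimates and bilinearity therefore give $\Lip(T_\xi)\lesssim\theta$ on $\mathcal B$.

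For $C_*$ large, $T_\xi$ is thus a $\frac12$-contraction of $\mathcal B$ into itself. Let $(u,z)$ be its fixed point, and set $\phi(\xi)=\omega$. The first component of the fixed point equation says that $u$ solves \eqref{eq:flow} and that $u(0)$ agrees with $P(\omega)$ outside the frequency indices. The second says that $\xi+\Omega(u(0))=\omega+\Omega(P(\omega))$. Hence $\xi\cdot J+u(0)=H_\omega$.

Finally, the Lipschitz bounds in Lemmas \ref{lem:initial} and \ref{lem:bracket} show that $T_\xi$ and $T_{\xi'}$ differ on $\mathcal B$ by
\[
\lesssim(\varepsilon^{-1/4}+\theta/\gamma)\,|\xi-\xi'|_\infty\lesssim\varepsilon^{-1/4}|\xi-\xi'|_\infty .
\]
Their fixed points differ by at most twice as much. Since $\phi(\xi)-\xi=\varepsilon^{1/2}z$, we get $\Lip(\phi-\mathrm{id})\lesssim\varepsilon^{1/4}\lesssim\theta$.
\end{proof}

\subsection{The conjugacy}
Let $u$ be given by Proposition \ref{prop:fixed}, and put $H^t=\xi\cdot J+u(t)$ and $G=G_\xi u$. It remains to integrate the vector field of $G$.

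\subsection*{From coefficients to functions}
Since $Ke^{s[k]_j}/[k]_j\ge Ks\ge1$, equation \eqref{eq:flow} and Lemma \ref{lem:bracket} give
\begin{equation}\label{eq:regular}
\sup_j\frac1{m_j}\sum_{k\ni j}w_k\sup_t\big(|u_k|+|\dot u_k|\big)<\infty .
\end{equation}
As $\sum m_j<\infty$, it follows that $t\mapsto H^t$ is a bounded $C^1$ map into the bounded holomorphic functions on $D$.

Termwise differentiation shows that every series $g$ satisfies
\begin{equation}\label{eq:field}
\sup_D|X_g|_\infty\lesssim\frac1\rho\,\sup_j\frac1{m_j}\sum_{k\ni j}|k|\,w_k|g_k| .
\end{equation}
Since $\nu_k\ge\frac34$ on oscillating indices, \eqref{eq:active} and \eqref{eq:K} yield
\begin{equation}\label{eq:XG}
\sup_D|X_{G(t)}|_\infty\lesssim\frac{K\exp(K^{2/3})}{\rho\gamma}\,\varepsilon_t^{3/4}\lesssim\theta\varepsilon^{1/2}e^{-t/2}.
\end{equation}
The field $X_{G(t)}$ is holomorphic, being bounded with holomorphic components. It is also locally Lipschitz in $t$, uniformly on $D$. This follows from \eqref{eq:regular} and \eqref{eq:field}, because on a bounded time interval the functions $|k|\chi_k/\langle\xi,l\rangle$ are uniformly bounded and uniformly Lipschitz.

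For each $t$ we have $\sum_k|k|w_k|u_k(t)|<\infty$, since $s(t)>0$. So the series for $\mathrm dH^t(X_{G(t)})$ converges absolutely on $D$ and may be rearranged. Thus \eqref{eq:flow} means that
\begin{equation}\label{eq:transport}
\partial_tH^t-\mathrm dH^t(X_{G(t)})\quad\text{is constant on }D\text{ for each }t .
\end{equation}

\subsection*{End of the proof of Theorem \ref{thm:main}}
For $x\in\mathcal Q_{\rho/2,\sigma/2}$, solve
\[
\partial_t\Phi_t(x)=-X_{G(t)}(\Phi_t(x)),\qquad\Phi_\infty(x)=x .
\]
In the time variable $e^{-t/4}\in[0,1]$ this is an ordinary initial value problem, since by \eqref{eq:XG} the rescaled field extends continuously by zero to the initial time. Also by \eqref{eq:XG},
\[
|\Phi_t-\mathrm{id}|_\infty\lesssim\theta\varepsilon^{1/2}e^{-t/2}.
\]
For $C_*$ large, the displacement is less than $\min\{\varepsilon^{1/2},\rho/8,\sigma/8\}$. The solutions therefore stay at a definite distance from the boundary of $D$, where Cauchy estimates bound the derivatives of $X_{G(t)}$ and $H^t$. They exist for all $t\in[0,\infty]$, and each $\Phi_t$ is a real-analytic embedding. It is symplectic because $\lambda(\mathrm dX_G\,\cdot,\cdot)=-\mathrm d^2G$ is symmetric, so that the variational equation preserves $\lambda$.

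Set $\Phi=\Phi_0$. By \eqref{eq:transport}, the time derivative of $H^t(\Phi_t(x))$ does not depend on $x$. Hence
\[
H_{\phi(\xi)}\circ\Phi=H^t\circ\Phi_t+E(t)
\]
for some numbers $E(t)$. Let $R^t$ be the part of $u(t)$ with $|\alpha|\ge2$. The rest of $u(t)$ is $O(\varepsilon_t^{3/4})$ on $D$, and $H^t\circ\Phi_t-H^t\to0$ uniformly as $t\to\infty$. Therefore
\[
R^t+E(t)\longrightarrow H_{\phi(\xi)}\circ\Phi-\xi\cdot J\qquad\text{uniformly on }\mathcal Q_{\rho/2,\sigma/2}.
\]
Restricting to $J=0$ shows that $E(t)$ converges, and its limit is an irrelevant additive constant. So $R^t$ converges uniformly to some $R$. Each $R^t$ vanishes on $\{J=0\}$ together with its first derivative. By Cauchy estimates, so does $R$. \qed

\section{Measure estimates for the set $\mathcal O_F$}\label{sec:measure}

\subsection{Diophantine vectors in a Hilbert cube}
Let $\Lambda$ and $\mu$ be as in \eqref{eq:cube}. The set $\mathcal D_\gamma\cap\Lambda$ is a countable intersection of closed cylinders, hence measurable.

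\begin{prop}\label{prop:measure}
Let $M\ge1$ and $0<\tau\le1$. Suppose that $|\tilde\xi_n|\ge1/M$ for $n\ge M$. Suppose also that, for $0<\delta\le2$, the $\delta$-neighbourhood of $\{\tilde\xi_n\}\subset\mathbb R$ has Lebesgue measure at most $M\delta^\tau$. Then
\[
\mu(\Lambda\setminus\mathcal D_\gamma)\le C(M,\tau,p)\,\eta^{-1}\gamma^{\tau/3}.
\]
\end{prop}

\begin{proof}
We may assume $\gamma\le1/(2M)$. For $l$ supported at a single site $j$, condition \eqref{eq:dioph} holds as soon as $|\xi_j|\ge\gamma$. This is automatic for $j\ge4M^2$. For each of the other $j$ it fails with probability at most $\gamma j^p/\eta$.

Any other $l$ can be written as $l'+n\one_j$, with $l'\ne0$, $n\ne0$ and $j>i:=\max\supp l'$. The number
\[
L=[l]=|l'|+|n|+\sum_{q\in\supp l'}q
\]
does not depend on $j$. Fix $(l',n)$, put $\delta=\gamma\exp(-L^{2/3})$, and freeze all coordinates of $\xi$ except $\xi_i$. If \eqref{eq:dioph} fails for some $j>i$, then
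\begin{equation}\label{eq:bad}
-\langle\xi,l'\rangle/n\in S:=\bigcup_{j>i}(\xi_j-\delta,\xi_j+\delta).
\end{equation}
The set $S$ does not depend on $\xi_i$. Its intervals with $j\le\delta^{-2/3}$ have total length at most $2\delta^{1/3}$. The others lie in the $2\delta^{1/3}$-neighbourhood of $\{\tilde\xi_j\}$, since $|\xi_j-\tilde\xi_j|\le j^{-1/2}\le\delta^{1/3}$. Thus $\mathrm{Leb}(S)\le4M\delta^{\tau/3}$.

The left side of \eqref{eq:bad} is an affine function of $\xi_i$ with slope at least $1/L$ in absolute value. The density of $\xi_i$ is at most $L^p/\eta$, because $i\le L$. By Fubini's theorem, \eqref{eq:bad} has probability at most $4M\eta^{-1}L^{p+1}\delta^{\tau/3}$.

It remains to count the pairs $(l',n)$ with a given $L$. The support of $l'$ consists of distinct positive integers with sum at most $L$, so it has at most $\sqrt{2L}$ elements. Each non-zero entry has at most $L$ possible positions and $2L$ possible values, and $n$ has at most $2L$ values. The total probability of the events \eqref{eq:bad} is therefore at most
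\[
8M\eta^{-1}\gamma^{\tau/3}\sum_{L\ge1}L^{p+2}(2L^2+1)^{\sqrt{2L}}\exp\big(-\tfrac\tau3L^{2/3}\big),
\]
and the series converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:measure}}
(1) Let $\Delta=\frac18\min\{1,b-a\}$, and choose $x\in[a+2\Delta,b-2\Delta]$ with $|x|\ge\Delta$. Apply Proposition \ref{prop:measure} to the constant sequence $\tilde\xi_n=x/\Delta$, with $\eta=p=\tau=1$ and $M=2$. For an absolute constant $\gamma_0\in(0,1]$, the set $\mathcal D_{\gamma_0}\cap\Lambda$ has positive measure, and so it is uncountable. Multiplying by $\Delta$ gives uncountably many points of
\[
\mathcal D_{\gamma_0\Delta}\cap[a+\Delta,b-\Delta]^{\mathbb N}.
\]
For $c$ small we have $\gamma\le\gamma_0\Delta$. These points then lie in $\mathcal O_F$, because $\varepsilon^{1/4}\le\rho$. Their images under $\phi$ lie in $[a,b]^{\mathbb N}$, because $\varepsilon^{1/2}\le\gamma\le\Delta$.

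(2) By the definition of box dimension, Proposition \ref{prop:measure} applies with $\tau=\frac34(1-d)$ and some $M$. It gives $\mu(\Lambda\setminus\mathcal D_\gamma)\le C\eta^{-1}\varepsilon^{(1-d)/16}$.

A point of $\mathcal D_\gamma\cap\Lambda$ belongs to $\mathcal O_F$ unless one of its coordinates is within $\varepsilon^{1/4}$ of $a-\rho$ or $b+\rho$. Since $\varepsilon^{1/4}\le\rho/2$, this concerns only the finitely many $n$ with $n^{-p}\ge\rho/2$. It therefore has probability $O(\eta^{-1}\varepsilon^{1/4})$. \qed

\subsection{Proof of Theorem \ref{thm:informal}}
In the variables $J_j=I_j/m_j$, the symplectic form is $\lambda$ and \eqref{eq:pair} becomes $\omega\cdot J+\varepsilon V$, with $V=\sum_{i<j}m_im_jP_{ij}$. Cauchy estimates in four variables give
\[
\sum_k|(P_{ij})_k|\,(\rho/2)^{|\alpha|}e^{\sigma|l|/2}\le C(\sigma).
\]
A monomial with $\overline{A_k}=n$ comes from a pair $\{i,n\}$, and $\underline{A_k}$ is then empty or equal to $\{i\}$. Hence
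\[
\norm V_{1/2,\rho/2,\sigma/2}\le C(\sigma)\sum_i\big(m_i+m_i^{1/2}\big)<\infty .
\]
Absorb this constant into $\varepsilon$, and apply Theorems \ref{thm:main} and \ref{thm:measure}(1) with $P_h=0$ and parameters $(1/2,\rho/2,\sigma/2)$. The map $\phi$ is injective, since $\Lip(\phi-\mathrm{id})\le\frac12$. So we obtain uncountably many parameters $\omega=\phi(\xi)\in[a,b]^{\mathbb N}$. \qed

\end{document}
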